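\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Primes}{\mathbb P}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\mfB}{\mathfrak B}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfJ}{\mathfrak J}
\newcommand{\mcO}{\mathcal O}
\newcommand{\IM}[2]{\equiv^{\mathrm{IM}}_{#1,#2}}
\newcommand{\LA}{\mathrm{LA}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\title[The Dimension of the Invertible-Map Test]{The Dimension of the
Invertible-Map Test for Every Set of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

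\begin{abstract}
The invertible-map equivalences $\IM kQ$ approximate isomorphism by linear
algebra on $k$-tuples over the fields whose characteristic lies in a set $Q$
of primes. Dawar, Gr\"adel and Pakusa proved that, when some prime is missing
from $Q$, the dimension $k$ has to be linear in the size $n$ of the structures
before $\IM kQ$ becomes isomorphism. For the set of all primes, Dawar,
Gr\"adel and Lichter obtained an unbounded but sub-logarithmic lower bound.

We determine the necessary dimension for every $Q$, up to a polylogarithmic
factor. On structures of any fixed arity at least three it is $n/p+\sqrt n$,
where $p$ is the least prime outside $Q$. In particular, with all primes
available the dimension is $n^{1/2+o(1)}$. The upper bound
$O(\sqrt n\log^4 n)$ also holds for graphs. Its proof combines a
Nullstellensatz for cosets in $p$-groups, retractions of finite groups onto
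their Sylow subgroups, and a procedure that shrinks large alternating
symmetries.
\end{abstract}

\maketitle

\section{Introduction}

The Weisfeiler-Leman method approximates isomorphism by refining a colouring
of $k$-tuples. Its worst case is well understood. Dimension $n$ is enough for
structures with $n$ elements, and the construction of Cai, F\"urer and
Immerman~\cite{CFI} shows that dimension $\Omega(n)$ is needed. Their examples
encode linear equations over $\F_2$, which suggests adding linear algebra to
the refinement step. The invertible-map equivalences $\IM kQ$ of Dawar and
Holm~\cite{DH} do this. They separate two tuples whenever the families of
matrices defined from them fail to be simultaneously similar over $\F_p$, for
some $p$ in a given set $Q$ of primes.

We study the worst case of this stronger method. Let $D_r(Q,n)$ be the least
$k\ge2$ such that $\IM kQ$ coincides with isomorphism on structures that have
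at most $n$ elements and relations of arity at most $r$. Dawar, Gr\"adel and
Pakusa~\cite{DGP} identified $\IM kQ$ as elementary equivalence for a logic
$\LA^k(Q)$ with all linear-algebraic quantifiers. Their main theorem, on
ternary CFI-structures over a prime field, gives $D_3(Q,n)=\Omega(n)$ for each
fixed $Q$ other than the set $\Primes$ of all primes. The case $Q=\Primes$ was
left open. Lichter~\cite{Lichter} then analysed CFI-structures over the rings
$\Z_{2^i}$ in characteristic two, and Dawar, Gr\"adel and Lichter~\cite{DGL}
combined the two arguments to show that $D_r(\Primes,n)$ is unbounded. Their
lower bound is sub-logarithmic. They contrast it with the linear bound for the
Weisfeiler-Leman method and ask whether it can be strengthened.

Our main result settles the growth of $D_r(Q,n)$ for all $Q$ at once, up to
logarithmic factors. Let $Q$ be non-empty, and let $p_Q$ be the least prime
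outside $Q$, with $p_{\Primes}=\infty$. For every $r\geq3$ we prove
\[
 \Omega\Bigl(\frac n{p_Q}+\frac{\sqrt n}{\log n}\Bigr)\ \le\ D_r(Q,n)\ \le\
 O\Bigl(\Bigl(\frac n{p_Q}+\sqrt n\Bigr)\log^4 n\Bigr),
\]
with constants that depend only on $r$. Thus the linear lower bound
of~\cite{DGP} holds precisely when a prime is missing, and for $Q=\Primes$ the
correct exponent is $1/2$. The upper bound applies to graphs too. For binary
structures and $Q=\Primes$, however, our lower bound has exponent $1/3$, and
we do not determine the exponent in that case.

Most of the work goes into the upper bound. We first show that dimension
$O(s\log^3s)$ decides isomorphism when all colour classes have size at most
$s$. This is optimal up to the logarithmic factor. Isomorphism for bounded
colour class size is a coset constraint problem, and the closest earlier
result known to us is the recent theorem in~\cite{Univ} that singleton
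relaxations modulo primes solve all Mal'tsev constraint problems, at a level
linear in the size of the domain. Here the domains are groups of order up to
$s!$, so we need a bound in terms of their degree instead. We get it by
passing to Sylow subgroups and proving a Nullstellensatz for filtrations of
the kind studied by Jennings and Quillen~\cite{Jennings,Quillen}.

We then reduce arbitrary structures to classes of size $s$, at a cost of about
$n/s$ variables. Such a trade-off goes back to the work of Zemlyachenko on
graphs; see~\cite{BKL}. Large alternating symmetries cannot be broken at this
price. We detect them by an adaptation of Babai's local
certificates~\cite{Babai16} and remove them by a shrinking argument, in the
spirit of Lachlan's shrinking of homogeneous structures~\cite{Lachlan} and of
Nagpal's shift theorem~\cite{Nagpal}. The upper bound depends on the
classification of finite simple groups through two quoted results.

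The lower bound uses CFI-structures over $\Z_{2^i}$, as in~\cite{Lichter}. Its
basic step, which spreads a twist over three paths, is Lichter's simplest
blurer. We iterate this step in a way that resembles the designs of Beame and
Riis~\cite{BR} for the pigeonhole principle, and map the result at random into
a small expander, much as in Valiant's construction of majority
formulas~\cite{Valiant}.

\section{Preliminaries}\label{sec:prelim}

All structures are finite and relational, of arity at most a fixed $r\geq2$.
Implicit constants may depend on $r$ and on nothing else. Logarithms are to
base two, and $Q$ is a non-empty set of primes.

\subsection*{Linear-Algebraic Logic}
A sequence of formulas with two distinguished $m$-tuples of variables defines,
in a structure $\mfA$, a sequence of $0$-$1$ matrices indexed by
$A^m\times A^m$. The logic $\LA^k(Q)$ is $k$-variable infinitary logic with a
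quantifier for every property of such sequences that is invariant under
simultaneous similarity over $\F_p$, for some $p\in Q$. Quantifiers for
different primes may be nested. Following~\cite{DGP,DGL}, we identify $\IM kQ$
with elementary equivalence in this logic. The \emph{type} of a tuple is its
$\LA^k(Q)$-type, and a \emph{class} is the set of elements of one type. We use
three basic facts about a pair of structures $\mfA,\mfB$.
\begin{enumerate}
\item[(L1)] Each type is defined in $\mfA$ and $\mfB$ by a single formula.
Since the rank of a diagonal matrix counts its non-zero entries, two tuples of
the same type and of length at most $k-2$ have equally many one-point
extensions of each type. In particular, type-preserving partial maps of that
size can be extended to any further element.
\item[(L2)] Let $\bar a$ and $\bar b$ be $\ell$-tuples of the same type. Add to
$\mfA$ and $\mfB$ relations defined from these parameters by the same formulas,
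and pass to substructures defined in the same way. The results are
$\IM{k-\ell}Q$-equivalent, by substitution and relativisation. We call this
\emph{pinning} $\bar a$ and $\bar b$.
\item[(L3)] Let $\sim$ be an equivalence on $A^k\cup B^k$ that refines atomic
types. Given a tuple and $2m$ of its positions, substitution in these
positions defines one matrix for each $\sim$-class. If $\sim$-related tuples
always yield simultaneously similar families over $\F_p$, for all $p\in Q$,
then $\sim$-related tuples have the same type. This is an induction on
formulas.
\end{enumerate}

\subsection*{Designs}
A \emph{$p$-design of level $\ell$} from $A$ to $B$ assigns to every
$W\subseteq A$ with $|W|\le\ell$ a formal $\F_p$-linear combination $u_W$ of
maps $W\to B$. The coefficients must sum to $1$, and restricting the maps in
$u_W$ to $W'\subseteq W$ must give $u_{W'}$. A map \emph{occurs} if its
coefficient is non-zero. Designs are the dual objects of Nullstellensatz
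refutations~\cite{Buss}; see~\cite{DV} for the relation between such proof
systems and the invertible-map test.

\begin{lem}\label{lem:design}
Let $h$ be a type-preserving partial map from $\mfA$ to $\mfB$, let $p\in Q$,
and let $|h|+2\ell\le k$. Then there is a $p$-design of level $\ell$ such that
$h\cup f$ is type-preserving for every map $f$ that occurs.
\end{lem}
\begin{proof}
Only finitely many pairs of matrices on $\ell$-tuples are definable from the
parameters in $h$. Being simultaneously similar to a given sequence is a
linear-algebraic property. So a single invertible map
$S\colon\F_p^{A^\ell}\to\F_p^{B^\ell}$ intertwines all these pairs. The
all-ones matrix shows that all columns of $S$ have the same sum. This sum is
non-zero, and we scale it to $1$. The diagonal matrices of the types show that
the column of $\bar x$ is supported on tuples $\bar y$ for which
$h\cup(\bar x\mapsto\bar y)$ preserves types. Read this column as a
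combination $u_W$ of maps on the set $W$ of entries of $\bar x$. Since $S$
intertwines the maps $\bar x\mapsto\bar x\circ\pi$ for all
$\pi\colon[\ell]\to[\ell]$, the combination depends only on $W$ and is
compatible with restriction.
\end{proof}

\subsection*{Permutation Groups}
The groups $\Alt(\Gamma)$ and $\Sym(\Gamma)$ are the \emph{giants} on a set
$\Gamma$. A \emph{Cameron group} with parameters $(m,l,d)$, where
$1\le l\le m/2$, is a primitive group between $\Alt(m)^d$ and
$\Sym(m)\wr\Sym(d)$, acting on $d$-tuples of $l$-subsets of $[m]$. A
\emph{base} is a set with trivial pointwise stabiliser. Every permutation
group $G$ has a base of size at most $\log|G|$. We quote four results.
\begin{enumerate}
\item[(G1)] (Mar\'oti~\cite{Maroti}.) A primitive group of degree $b$ is a
Cameron group, is one of four Mathieu groups, or has order at most
$b^{1+\log b}$. Note that a Cameron group of degree $b$ satisfies
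$\log|G|\le m\log b+\log^2b$.
\item[(G2)] (Unaffected Stabilizer Theorem, Babai~\cite{Babai16}.) Let $G$ be a
permutation group with orbits of size at most $n_0$, and let
$\varphi\colon G\to\Sym(t)$ have giant image, where
$t>\max\{8,2+\log n_0\}$. Call a point unaffected if its stabiliser has giant
image. Then the pointwise stabiliser of all unaffected points has giant image.
\item[(G3)] (Babai~\cite{Babai81}.) A primitive coherent configuration of rank
at least three on $m$ points has a set of $O(\sqrt m\log m)$ points such that
every point is determined by its colours to this set.
\item[(G4)] (Jordan and Liebeck; see~\cite[Theorem~5.2A]{DM}.) Let
$|\Gamma|\ge10$ and $j\le|\Gamma|/4$. A subgroup of $\Alt(\Gamma)$ of index
less than $\binom{|\Gamma|}{j}$ stabilises a set $\Delta$ with $|\Delta|<j$ and
contains $\Alt(\Gamma\setminus\Delta)$.
\end{enumerate}

\section{Cai-F\"urer-Immerman Structures over Cyclic Groups}\label{sec:cfi}

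In this section we prove the lower bounds. We reduce equivalence of
CFI-structures to the existence of certain units in a group algebra, and then
construct these units.

\subsection{The Construction}
Let $G=(V,E)$ be a cubic expander on $N$ vertices. Such graphs, with a uniform
spectral gap, exist for all large even $N$~\cite{HLW}. For an absolute
constant $C$ they have the following properties.
\begin{enumerate}
\item[(E1)] If $P\subseteq E$ and $|P|\le N/C$, then $G-P$ has a component with
more than $N/2$ vertices. The set $U(P)$ of vertices outside this component
has size at most $C|P|$.
\item[(E2)] For each pair of vertices there is a distribution on walks between
them such that, for a uniformly random pair, the walk meets any given set $U$
with probability at most $C|U|\log N/N$.
\end{enumerate}
For (E2), take a lazy random walk of length $O(\log N)$, long enough that all
transition probabilities are at least $1/(2N)$, and condition on its
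endpoints. For a random pair, the resulting distribution is at most twice that
of the stationary walk.

Order and orient the edges. Let $q$ be a prime power, let
$\partial\colon\Z_q^E\to\Z_q^V$ be the boundary map, and let
$\Gamma=\ker\partial$. For $\lambda\in\Z_q^V$ the structure $\mfA_\lambda$ has
universe $E\times\Z_q$. It carries the preorder induced by the order on $E$,
the successor relation on each set $\{e\}\times\Z_q$, and a ternary relation.
For every vertex $w$, with incident edges $e_1<e_2<e_3$, this relation
contains the triples $((e_i,x_{e_i}))_{i\le3}$ with
$(\partial x)(w)=\lambda(w)$. The isomorphisms $\mfA_0\to\mfA_\lambda$ are the
shifts by vectors $x$ with $\partial x=\lambda$. Hence there is none if
$\sum_w\lambda(w)\neq0$.

For $|P|\le N/C$ put
\[ Z_P=\{x|_P : \partial x=\lambda\text{ on }U(P)\}. \]
A vector whose boundary vanishes on $U(P)$ can be changed, on the edges of the
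large component, into a member of $\Gamma$. So $Z_P$ is a coset of
$\Gamma|_P$, and $Z_{P'}$ restricts onto $Z_P$ whenever $P\subseteq P'$. The
\emph{marginal} on $P$ of an element of a group algebra $\F[\Z_q^E]$ is its
image in $\F[\Z_q^P]$.

Assume $2k\le N/C$. We say that a prime $p$ is \emph{blind} if the following
holds over some finite field $\F$ of characteristic $p$. For all $|D|\le k$
and $h\in Z_D$ there is a unit of $\F[\Z_q^E]$ whose marginal on every
$P\supseteq D$ with $|P|\le k$ is supported on $\{x\in Z_P:x|_D=h\}$.

\begin{lem}\label{lem:blind}
If all primes in $Q$ are blind, then $\mfA_0\IM kQ\mfA_\lambda$.
\end{lem}
\begin{proof}
Relate two $k$-tuples in the same structure if they differ by a shift in
$\Gamma$. Relate a tuple of $\mfA_0$, with set of edges $P$, to its shifts by
$Z_P$ in $\mfA_\lambda$. This is an equivalence relation. It refines atomic
types, because a vertex with all three edges in $P$ lies in $U(P)$.

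We check (L3). Within one structure an automorphism provides the similarity.
For tuples in different structures, let $D$ be the set of edges at the
positions that are not substituted, and let $h$ be the shift on $D$. Let $u$
be the corresponding unit, and let $\pi_x$ be the matrix of the shift by $x$
on $m$-tuples. An equivalence class determines the edges of all its entries.
Let $P$ be the set of these edges and let $M,M'$ be the two matrices of the
class. If they are non-zero, then $P\supseteq D$. Both $\pi_xM$ and $M'\pi_x$
depend only on $x|_P$, and they are equal if $x|_P\in Z_P$ extends $h$. So the
invertible matrix $\sum_xu(x)\pi_x$ intertwines $M$ and $M'$. By the
Noether-Deuring theorem, simultaneous similarity over $\F$ implies
simultaneous similarity over $\F_p$.
\end{proof}

\subsection{Coprime Characteristic}
For prime $q$, the next lemma is in substance the main theorem of~\cite{DGP}.
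We include a proof by Fourier transform, a method familiar
from~\cite{BGIP,BG}, because we need constants that are independent of $q$.

\begin{lem}\label{lem:coprime}
Every prime that does not divide $q$ is blind.
\end{lem}
\begin{proof}
Let $\F$ contain a primitive $q$-th root of unity $\zeta$, and fix $D$ and
$h$. Let $\Lambda\le\Z_q^{E\setminus D}$ be the annihilator of
$\{\gamma\in\Gamma:\gamma|_D=0\}$. Suppose that $\eta\in\Lambda$ is supported
in $P\setminus D$, where $P\supseteq D$ and $|P|\le2k$. Put
$\phi(\eta)=\eta\cdot x$ for any $x\in Z_P$ that extends $h$. This depends
neither on $x$ nor on $P$, and it is additive for fixed $P$. The equations
$\eta\cdot x=\phi(\eta)$ characterise the extensions of $h$ that lie in $Z_P$.

Call $\chi\in\Z_q^{E\setminus D}$ small if its support has size at most
$k-|D|$. Choose a small representative $\chi_0$ in each coset of $\Lambda$
that has one. Define $v\in\F[\Z_q^{E\setminus D}]$ by its Fourier transform:
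$\hat v(\chi)=\zeta^{\phi(\chi-\chi_0)}$ for small $\chi$, and $\hat v(\chi)=1$
otherwise. Then $v$ is a unit. If $|P|\le k$, and $\chi$ and $\eta\in\Lambda$
are supported in $P\setminus D$, then
$\hat v(\chi+\eta)=\zeta^{\phi(\eta)}\hat v(\chi)$. Hence the marginal of $v$
on $P\setminus D$ is supported on the solutions of $\eta\cdot x=\phi(\eta)$.
The product of $v$ with the group element $h$ is the required unit.
\end{proof}

\subsection{Characteristic Two}
Let $q$ be a power of two. The \emph{cells} of a graph $H$ are its vertices and
edges. Two cells are disjoint if they have no common vertex. Let $R(H)$ be the
commutative $\F_2$-algebra with a generator $z_i$ for each vertex and a
generator $t_e$ for each edge, subject to $z_i^q=t_e^q=1$. For a cell $c$ we
write $[c]$ for its generator minus $1$, so that $R(H)$ is a truncated
polynomial ring in the elements $[c]$. Every element $u$ of augmentation $1$
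satisfies $u^q=1$. Let $R_0(H)$ be the subalgebra generated by the $t_e$, and
define a homomorphism $g\colon R_0(H)\to R(H)$ by $g(t_{ij})=t_{ij}z_iz_j$.

\begin{lem}\label{lem:double}
For every power of two $M$ there are a bipartite graph $H$, a vertex $o$, an
element $u\in R_0(H)$ of augmentation $1$, and a family $\mathcal M$ of at most
$36^M$ sets, each consisting of $M$ pairwise disjoint cells, such that for one
choice of sign
\[ g(u)\equiv u\,z_o^{\pm M}\quad\text{modulo the ideal generated by the
products }\prod_{c\in\mu}[c],\ \ \mu\in\mathcal M. \]
\end{lem}
\begin{proof}
For $M=1$ take a single vertex and $u=1$. To double $M$, let $H^+$ consist of
three copies of $H$ and, for each vertex $i$, a new vertex $i_0$ joined to the
copies $i_1,i_2,i_3$ of $i$. This graph is bipartite. Write
$f(x_l)=x_1x_2+x_1x_3+x_2x_3$ for a triple indexed by $l=1,2,3$. For an edge
$ij$ of $H$, let $\alpha_l,\tau_l,\beta_l$ be the generators of the edges
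$i_0i_l$, $i_lj_l$ and $j_0j_l$. Define a homomorphism
$\Phi\colon R(H)\to R(H^+)$ by
\[
 \Phi(z_i)=\frac{f(\alpha_lz_{i_l})}{f(\alpha_l)},\qquad
 \Phi(t_{ij})=\frac{f(\alpha_l)\,f(\beta_l)}{f(\alpha_l\beta_l/\tau_l)} .
\]
All numerators and denominators have augmentation $1$, so $\Phi$ is well
defined. We have $g(f(\alpha_l))=z_{i_0}^2f(\alpha_l z_{i_l})$, and $g$
multiplies each $\alpha_l\beta_l/\tau_l$ by $z_{i_0}z_{j_0}$. It follows that
$g\Phi=\Phi g$ on $R_0(H)$.

We claim that $\Phi([c])$ lies in the ideal generated by the products
$[c'][c'']$, where $c'$ and $c''$ are disjoint cells among the at most nine
that appear in the formula for $c$. It suffices to check that the formula takes
the value $1$ when all generators outside a set of pairwise intersecting cells
are set to $1$. Such a set consists of $\alpha$'s only, or of $\beta$'s only,
or of cells with the same index $l$. In the first two cases numerator and
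denominator cancel. In the third we use $f(x,1,1)=1$.

If two cells of $H$ are disjoint, so are the cells in their two formulas. Hence
$\Phi$ maps the generator belonging to $\mu$ into an ideal generated by at most
$36^M$ products of $2M$ pairwise disjoint cells. These form the new family.
Let $a=\pm M$ be the old exponent, and let $b=f(\alpha_l)$ be formed at the
vertex $o$. Since $\Phi(z_o)=z_{o_0}^{-2}g(b)/b$, the element
$u^+=\Phi(u)b^{-a}$ satisfies $g(u^+)\equiv u^+z_{o_0}^{-2a}$ modulo the new
ideal.
\end{proof}

The graph $H$ has $M^2$ vertices. A random homomorphic image of the
construction fits into a much smaller graph.

\begin{lem}\label{lem:two}
Let $k\geq 2$, let $M$ be the power of two with $2k\le M<4k$, and let $q=2M$.
For a suitable $N=O(k^2/k\cdot\log^2k)=O(k\log^2k)$ there is a $\lambda$ with
$\sum_w\lambda(w)=M$ for which the prime $2$ is blind.
\end{lem}
\begin{proof}
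Take $H,o,u,\mathcal M$ from Lemma~\ref{lem:double}. Map the vertices $i$ of
$H$ to independent uniform vertices $\varphi(i)$ of $G$, and map the edges to
independent walks as in (E2). For $P\subseteq E$ with $|P|=k$, let $U^+(P)$
consist of $U(P)$ and the endpoints of the edges in $P$. The image of a cell
meets $U^+(P)$ with probability at most $\theta=O(k\log N/N)$, and disjoint
cells have independent images. So the probability that, for some $P$ and some
$\mu\in\mathcal M$, the images of all cells of $\mu$ meet $U^+(P)$ is at most
\[ (5N/k)^k(36\theta)^M . \]
Since $M\ge2k$, this is less than $1$ when $N$ is a large enough constant
times $k\log^2k$. Fix an outcome in which the event fails.

Write the elements of $\Z_q^E\times\Z_q^V$ multiplicatively as $t^xz^y$. Send
$z_i$ to $z_{\varphi(i)}$ on one side of $H$ and to $z_{\varphi(i)}^{-1}$ on
the other. Send $t_e$ to $t^x$, where $x$ is the unit flow along the walk of
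$e$, directed from the second side to the first. If $v=\sum_xv(x)t^x$ is the
image of $u$, then the image of $g(u)$ is $\sum_xv(x)t^xz^{\partial x}$. Let
$\lambda$ be $M$ at $\varphi(o)$ and zero elsewhere; note that $M=-M$ in
$\Z_q$.

Given $P$, set $z_w=1$ for $w\notin U(P)$, and set $t_e=1$ for every edge $e$
that is neither in $P$ nor incident with $U(P)$. Each $\mu$ has a cell whose
image avoids $U^+(P)$, so the ideal of Lemma~\ref{lem:double} is mapped to
zero. The congruence now says that the marginal of $v$ on the remaining edges
is supported on vectors with $\partial x=\lambda$ on $U(P)$. Thus the marginal
on $P$ is supported on $Z_P$. The same follows for smaller sets by restriction.

Finally, let $D$ and $h\in Z_D$ be given, and split $v$ according to the value
of $x|_D$. Some part has augmentation $1$ and is therefore a unit. It belongs
to some $h'\in Z_D$, and we shift it by an element of $\Gamma$ that restricts
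to $h-h'$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $k\geq2$. There are non-isomorphic $\IM kQ$-equivalent ternary structures
\begin{enumerate}
\item with $O(kp)$ elements, for every prime $p\notin Q$; and
\item with $O(k^2\log^2k)$ elements and classes of size less than $8k$, for
every $Q$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) take $q=p$, $N=O(k)$ and any $\lambda$ with non-zero sum, and use
Lemmas~\ref{lem:blind} and~\ref{lem:coprime}. For (2) take $q$, $N$ and
$\lambda$ from Lemma~\ref{lem:two}, and use Lemma~\ref{lem:coprime} for the odd
primes.
\end{proof}

\section{Cosets in $p$-Groups}\label{sec:null}

We turn to the upper bound. Its algebraic core is the fact that, in a
$p$-group, an empty intersection of cosets has a certificate of low degree.

Let $S$ be a finite $p$-group. A \emph{weighting} assigns positive integers
$\omega(g)$ to the members of a generating set, where the set and the weights
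are invariant under conjugation and inversion. Let $F^w$ be the ideal of
$\F_p[S]$ generated by the products $(g_1-1)\cdots(g_l-1)$ with
$\sum_i\omega(g_i)\geq w$. Let $\mcO$ be the algebra of functions $S\to\F_p$,
and let $\mcO_w$ consist of the functions whose linear extension vanishes on
$F^{w+1}$. Then $\mcO_0$ consists of the constants, and $\mcO_w=\mcO$ for
large $w$.

We have $F^aF^b\subseteq F^{a+b}$, and inversion preserves each $F^w$. The
comultiplication maps $g-1$ to $(g-1)\otimes g+1\otimes(g-1)$, so
$\mcO_a\mcO_b\subseteq\mcO_{a+b}$. Therefore
$\gr\mcO=\bigoplus_w\mcO_w/\mcO_{w-1}$ is a connected graded commutative Hopf
algebra. Let $\mfm$ be its augmentation ideal. Since $f^p=f$ in $\mcO$, every
$x\in\mfm$ satisfies $x^p=0$.

We use the structure theorem for group schemes of height
one~\cite[Section~11.4]{Waterhouse}: a finite-dimensional commutative Hopf
algebra over $\F_p$ with this last property has dimension $p^d$, where
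$d=\dim\mfm/\mfm^2$. It has two consequences.
\begin{enumerate}
\item[(H1)] Functions that lift a homogeneous basis of $\mfm/\mfm^2$ generate
$\mcO$, and so they define a bijection $S\to\F_p^d$. If $\mcO_L$ separates the
points of $S$, then $\mfm/\mfm^2$ is concentrated in degrees at most $L$.
Indeed, the lifts of degree at most $L$ then already separate the $p^d$ points.
\item[(H2)] A Hopf ideal $\mfJ$ is generated by any $j$ of its elements that
form a basis of $(\mfJ+\mfm^2)/\mfm^2$. Indeed, the quotient by these elements
has dimension at most $p^{d-j}$, and this is the dimension of the quotient by
$\mfJ$.
\end{enumerate}

\begin{thm}\label{thm:null}
Suppose that $\mcO_L$ separates the points of $S$. If cosets $C_1,\dots,C_m$ of
subgroups of $S$ have empty intersection, then $1=f_1+\dots+f_m$ for functions
$f_j\in\mcO_L$ such that $f_j$ vanishes on $C_j$.
\end{thm}
\begin{proof}
Let $I_j$ be the ideal of functions that vanish on $C_j$, and put
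$J_w=\sum_j(I_j\cap\mcO_w)$. Then $\mcO_aJ_w\subseteq J_{a+w}$. We assume
$1\notin J_L$ and find a common point of the cosets. For $0\le e\le L$, let
$\mfJ^e\subseteq\gr\mcO$ have as its part of degree $a$ the image of
$\mcO_a\cap J_{a+e}$. These sets form an increasing sequence of proper
homogeneous ideals.

\emph{Each $\mfJ^e$ is a Hopf ideal.} Consider the graded
$\F_p[\varepsilon]$-algebras $R=\bigoplus_w\mcO_w\varepsilon^w$ and
$T=R/\bigoplus_wJ_w\varepsilon^w$. Tensor powers are taken over
$\F_p[\varepsilon]$. The operation $(x,y,z)\mapsto xy^{-1}z$ induces a
homomorphism $\nu\colon R\to R^{\otimes3}$. Let $R_j$ be the quotient of $R$ by
$\bigoplus_w(I_j\cap\mcO_w)\varepsilon^w$. It is torsion-free, and so is
$R_j^{\otimes3}$. The operation preserves $C_j$, so the composite
$R\to R_j^{\otimes3}$ factors through $R_j$ after inverting $\varepsilon$, and
hence also before. Consequently $\nu$ induces a map $T\to T^{\otimes3}$.

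By definition, $\gr\mcO/\mfJ^e$ is $\bar T=T/(\varepsilon T+\ker\varepsilon^e)$.
Decompose $T$ into cyclic modules. A summand survives in $\bar T$ exactly when
it is not killed by $\varepsilon^e$, and a tensor product of cyclic summands is
killed by $\varepsilon^e$ exactly when one of its factors is. So every element
of $T^{\otimes3}$ killed by $\varepsilon^e$ maps to zero in
$\bar T^{\otimes3}$. Thus $\nu$ descends to a map
$\bar T\to\bar T^{\otimes3}$. Applying the counit to the middle factor shows
that $\mfJ^e$ is a coideal. The quotient is a connected graded bialgebra, and
hence a Hopf algebra.

\emph{The members of $J_L$ have a common zero.} For $e=0,\dots,L$ in turn,
choose homogeneous elements of $\mfJ^e$ that extend the earlier choices to a
basis of $(\mfJ^e+\mfm^2)/\mfm^2$. If the $i$-th element has degree $a_i$ and
is chosen at stage $e_i$, lift it to $x_i\in\mcO_{a_i}\cap J_{a_i+e_i}$. By
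(H1) there is a point $g\in S$ at which all $x_i$ vanish.

We show by induction on $a\le L$ that every $f\in\mcO_a\cap J_L$ vanishes at
$g$, starting from $\mcO_{-1}=0$. The image of $f$ in degree $a$ lies in
$\mfJ^{L-a}$. By (H2), $f$ is congruent modulo $\mcO_{a-1}$ to a sum
$\sum_i y_ix_i$ with $y_i\in\mcO_{a-a_i}$ and $e_i\le L-a$. Each $y_ix_i$ lies
in $J_{a+e_i}\subseteq J_L$ and vanishes at $g$. The induction hypothesis
applies to the difference.

\emph{The point $g$ lies in every $C_j$.} Apply the first step to the single
coset $C_j$, with $e=0$. It shows that $\gr I_j$ is a Hopf ideal. By (H1) and
(H2) this ideal is generated in degrees at most $L$. Hence $I_j$ is generated
by $I_j\cap\mcO_L\subseteq J_L$, and all of $I_j$ vanishes at $g$.
\end{proof}

\section{Structures with Small Classes}\label{sec:small}

In this section we prove the following theorem.

\begin{thm}\label{thm:small}
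Let $s\ge2$ and let $Q$ contain all primes up to $s$. There is a
$k=O(s\log^3s)$ such that, if $\mfA\IM kQ\mfB$ and all classes have size at
most $s$, then $\mfA\cong\mfB$.
\end{thm}

The proof has three steps. We first retract an arbitrary group onto a solvable
subgroup, and from there onto its Sylow subgroups. We then weight the Sylow
subgroups so that a function of low weight can be evaluated from few points.
Finally we use designs to rule out the certificates of
Theorem~\ref{thm:null}.

Throughout, $K\le\Sym(\Omega)$ has orbits $\Omega_i$ of size at most $s$. For a
set $c$ of indices, $\Omega_c$ is the union of the corresponding orbits. A
subscript $c$ or $i$ on a group or on a permutation denotes restriction.

\subsection{Retractions}
A \emph{retraction} of $K$ onto a subgroup $K'$ is a map $\rho\colon K\to K'$
that is the identity on $K'$ and satisfies $\rho(Ng)\subseteq N\rho(g)$ for all
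$g\in K$ and all normal subgroups $N$ of $K$. It need not be a homomorphism.
Retractions can be composed, and a retraction induces maps
$\rho_i\colon K_i\to K'_i$ with $\rho(g)_i=\rho_i(g_i)$.

Let $K'$ be solvable, with Hall $p'$-subgroup $H$ and Sylow $p$-subgroup $S$.
Every element has a unique factorisation $y\sigma$ with $y\in H$ and
$\sigma\in S$, and the same is true in every quotient of $K'$. Therefore
$y\sigma\mapsto\sigma$ is a retraction onto $S$.

We call a simple group \emph{large} if it is $\Alt(m)$ for some $m\geq7$.

\begin{lem}\label{lem:retract}
There is a retraction $\rho$ of $K$ onto a solvable subgroup $K'$ with the
following properties.
\begin{enumerate}
\item If $N_0\trianglelefteq N\trianglelefteq K$, then the order of
$(K'\cap N)N_0/N_0$ divides the product of the orders of those composition
factors of $N/N_0$ that are not large.
\item Let $h\in\prod_{i\in P}K_i$, and suppose $h_c\in K_c$ for every
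two-element set $c\subseteq P$. Then there is a $\kappa\in K$ with
$\rho_i(h_i)=\kappa_i^{-1}h_i$ for all $i\in P$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U/V=T_1\times\dots\times T_d$ be a non-Abelian chief factor of $K$. Attach
to each $T_j$ a set $Y_j$ on which it acts transitively, in one of two ways.
Either $Y_j$ is the set of its Sylow subgroups for the least prime dividing its
order, or $T_j=\Alt(m)$ is large and $Y_j$ is the set of injective
$(m-2)$-tuples from its natural $m$-element set. Both choices are canonical,
the second because $\operatorname{Aut}(T_j)=\Sym(m)$. So $K$ acts on
$Y=\prod_jY_j$, and an element that centralises $T_j$ does not change the
$j$-th coordinate. Fix $y\in Y$ and let $K^*<K$ be its stabiliser.

Let $U_j$ be the preimage of $T_j$. If two normal subgroups of $U_j$ map onto
$T_j$, then so does their commutator. Hence there is a least such subgroup
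$L_j$. For $z\in Y_j$ choose $\kappa_j(z)\in L_j$ that maps $y_j$ to $z$, with
$\kappa_j(y_j)=1$. Put
\[ \kappa(g)=\kappa_1((gy)_1)\cdots\kappa_d((gy)_d),\qquad
   \rho^*(g)=\kappa(g)^{-1}g\in K^* . \]
A subnormal subgroup $N$ of $K$ either covers $T_j$ or centralises
it~\cite[6.5.2]{KS}. Let $J(N)$ be the set of indices of the first kind. If $N$
is normal, then $L_j\le N$ for $j\in J(N)$, while the other coordinates of $gy$
depend only on $Ng$. So $\kappa(g)$ modulo $N$ depends only on $Ng$, and
$\rho^*$ is a retraction.

To verify (2) for $\rho^*$, let $N_i$ be the kernel of $K$ on $\Omega_i$. The
permutation $h_i$ determines a value $z_j\in Y_j$ for each $j\notin J(N_i)$,
namely $(gy)_j$ for any $g\in K$ with $g_i=h_i$. By the hypothesis on pairs,
different $i\in P$ determine the same values. Choose the remaining $z_j$
arbitrarily and take $\kappa=\kappa_1(z_1)\cdots\kappa_d(z_d)$. The image of
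$h$ satisfies the hypothesis on pairs with respect to $K^*$, so (2) is
preserved when we iterate the construction.

We first iterate with the second choice of $Y_j$, until no large composition
factor remains. In such a step $U/V$ is regular on $Y$. If $N$ is subnormal,
then $N\cap U$ is transitive on the $N$-orbit of $y$. So
$N=(N\cap U)(N\cap K^*)$ and $N\cap U\cap K^*=N\cap V$. Thus $N\cap K^*$ has
the composition factors of $N$, except for $|J(N)|$ large ones. At the end of
this phase, the intersection of $N$ with the current group has exactly those
composition factors of $N$ that are not large. Applying this to $N$ and $N_0$
gives (1), and (1) passes to subgroups. We now iterate with the first choice of
$Y_j$ until the group is solvable.
\end{proof}

\subsection{Weights}
Fix $K'$ as in Lemma~\ref{lem:retract} and a Sylow $p$-subgroup $S$ of $K'$.

\begin{lem}\label{lem:weights}
There is a bound $L=O(s\log^3s)$, depending only on $s$, such that each orbit
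$\Omega_i$ admits sets $\emptyset=W_0\subseteq\dots\subseteq W_l\subseteq
\Omega_i$, normal subgroups $K=U_0\geq\dots\geq U_l$, and a weighting of $S_i$
with the following properties.
\begin{enumerate}
\item The group $U_l$ is the kernel of $K$ on $\Omega_i$, and the restriction
of $g\in K$ to $W_j$ determines $gU_j$.
\item For each $w$ there is a $j$ with $|W_j|\le w$ such that all functions in
$\mcO_w$ are constant on the cosets of $(S\cap U_j)_i$.
\item The space $\mcO_L$ separates the points of $S_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a maximal chain $\mathcal B_0=\{\Omega_i\},\dots,\mathcal B_l$ of
$K$-invariant partitions, so that $l\le\log s$. Let $n_j=|\mathcal B_j|$, and
let $U_j$ be the kernel of $K$ on $\mathcal B_j$. The stabiliser of a block of
$\mathcal B_j$ induces a primitive group $G_j$ on the $b_j=n_{j+1}/n_j$
children of the block. Let $\beta_j$ be the least size of a base of $G_j$. For
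every block of $\mathcal B_j$ choose such a base, and add one point from each
child in the base to $W_j$. This defines $W_{j+1}$. Then (1) holds, and
\[ |W_{j+1}|\le n_1+\dots+n_j+n_j\beta_j\le3n_j\beta_j . \]
Give the elements of $(S\cap U_j)_i\setminus(S\cap U_{j+1})_i$ the weight
$|W_{j+1}|$. If $j$ is maximal with $|W_j|\le w$, then all non-trivial elements
of $(S\cap U_j)_i$ have weight greater than $w$. This gives (2).

Let $o_j$ and $o_j'$ be the sizes of the largest orbits of $S\cap U_j$ on
$\Omega_i$ and on $\mathcal B_{j+1}$. Then $o_j\le o'_js/n_{j+1}$, and so
\[ |W_{j+1}|\,o_j\le3s\,\beta_jo_j'/b_j . \]
We claim that $\beta_jo'_j/b_j=O(\log^2s)$. Unless $G_j$ is a Cameron group
with $m\geq7$, we have $\beta_j=O(\log^2s)$ by (G1), and $o'_j\le b_j$. In the
remaining case, $U_j$ induces a normal subgroup of $G_j$ on the children of a
block. By Lemma~\ref{lem:retract}(1), $S\cap U_j$ induces there a $p$-group
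whose order divides $2^dd!$. Hence $o'_j\le4^d$. Since
$\beta_j=O(m\log^2s)$ and $b_j\geq m^d$, the claim follows.

The $o_j$-th power of the augmentation ideal of the normal $p$-subgroup
$(S\cap U_j)_i$ annihilates $\F_p^{\Omega_i}$. So a product of elements $g-1$
that acts non-trivially on this module has fewer than $o_j$ factors from
$(S\cap U_j)_i$, for each $j$. Its weight is therefore at most
$\sum_j|W_{j+1}|o_j=O(s\log^3s)$. For $L$ at least this large, the entries of
the permutation matrices on $\Omega_i$ lie in $\mcO_L$. This gives (3).
\end{proof}

\subsection{Extending Partial Maps}
We call $K$ \emph{$r$-determined} if it contains every permutation that agrees
on each union of at most $r$ orbits with some element of $K$.

\begin{prop}\label{prop:extend}
Let $K$ be $r$-determined, let $P$ be a set of indices, and let
$h\colon\Omega_P\to\Omega_P$. Suppose that for each prime $p\le s$ there is a
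$p$-design of level $\ell=rs+L$ from $\Omega$ to $\Omega$ with the following
property: every map that occurs is compatible with $h$ and, on each union of at
most $r$ orbits, with some element of $K$. Then $h\in K_P$.
\end{prop}
\begin{proof}
Evaluating a design on pairs of orbits shows that $h$ satisfies the hypothesis
of Lemma~\ref{lem:retract}(2). Let $\rho$ and $K'$ be as in that lemma, and put
$h'=(\rho_i(h_i))_{i\in P}$. It suffices to prove $h'\in K'_P$.

Fix $p\le s$, a Hall $p'$-subgroup $H^p$ of $K'$ and a Sylow $p$-subgroup $S$.
Let $\pi\colon K\to S$ be the composite retraction, and let
$\hat S=\prod_iS_i$. Weight the factors as in Lemma~\ref{lem:weights}, and
write $W_{i,j}$ and $U_{i,j}$ for the data of the $i$-th orbit. For the
resulting weighting of $\hat S$, the space $\mcO_L$ separates points. It is
spanned by the products $\prod_if_i$, where $f_i$ lies in the space
$\mcO_{w_i}$ of $S_i$ and $\sum_iw_i\le L$. We claim that the cosets
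\[ \{\sigma:\sigma_c\in S_c\}\quad(|c|\le r),\qquad
   \{\sigma:\sigma_i=\pi_i(h_i)\}\quad(i\in P) \]
in $\hat S$ have a common element.

Let $\bar\jmath=(j_i)$ be a vector for which $W=\bigcup_iW_{i,j_i}$ has size at
most $\ell$. Let $\Phi_{\bar\jmath}$ be the space of functions on $\hat S$ that
depend only on the cosets $\sigma_i(S\cap U_{i,j_i})_i$. A map that occurs in
$u_W$ agrees on each orbit with some $g_i\in K_i$. As $\pi$ is a retraction,
the map determines $\pi_i(g_i)$ modulo $(S\cap U_{i,j_i})_i$. So we can
evaluate the functions in $\Phi_{\bar\jmath}$ at this map. Summing with the
coefficients of $u_W$ gives a linear functional on $\Phi_{\bar\jmath}$. The
intersection of two of these spaces is the space of the componentwise minimum
of their vectors, and the two functionals agree on it. Moreover, all the spaces
are spanned by subsets of a single product basis. Hence the functionals have a
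common linear extension $E$, and $E(1)=1$.

Let $f\in\mcO_L$ vanish on the coset belonging to $c$. Expand $f$ in a product
basis for the other factors that is adapted to their filtrations. This writes
$f$ as a sum of terms $f'f''$, where $f'$ is a function of $\sigma_c$ that
vanishes on $S_c$, and $f''$ is a product of total weight at most $L$ in the
other coordinates. By Lemma~\ref{lem:weights}(2), such a term lies in a space
$\Phi_{\bar\jmath}$ with $|W|\le rs+L$ in which $j_i$ is maximal for all
$i\in c$. Every map in $u_W$ agrees on $\Omega_c$ with some $g\in K$, and
$\pi(g)_c\in S_c$. So the term vanishes at every such map, and $E(f)=0$. The
same argument applies to the coset belonging to $i\in P$, because the maps are
compatible with $h$. Since $E(1)=1$, Theorem~\ref{thm:null} proves the claim.

Let $\sigma^p$ be a common element. It lies in $K$, because $K$ is
$r$-determined. It is fixed by $\rho$ on every orbit, so it lies in $K'$.
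Furthermore, $h'_i\in H^p_i\sigma^p_i$ for all $i\in P$. The subgroups $H^p$
have pairwise coprime indices, so some $g\in K'$ lies in all the cosets
$H^p\sigma^p$. For $i\in P$, the element $g_i(h_i')^{-1}$ lies in $H^p_i$ for
every prime $p\le s$. Its order is then divisible by none of these primes, so
it is trivial. Thus $g_P=h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $k\ge3rs+2\ell+2$. Let $A_i$ and $B_i$ be corresponding classes. For a set
$P$ of at most $2r$ indices, let $I_P$ be the set of type-preserving bijections
$A_P\to B_P$. By (L1), $I_P$ is a non-empty coset of the group of
type-preserving permutations of $A_P$, and $I_P$ restricts onto $I_{P'}$ for
$P'\subseteq P$. The group belonging to a single class is transitive.

List the sets of at most $r$ indices as $c_1,c_2,\dots$. Let $\Sigma_j$ be the
set of bijections $g\colon A\to B$ such that $g_i\in I_{\{i\}}$ for all $i$,
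and $g_c\in I_c$ for $c=c_1,\dots,c_j$. We prove by induction on $j$ that,
whenever $|P|\le2r$, every $h\in I_P$ extends to a member of $\Sigma_j$. This
is clear for $j=0$.

Assume it for $j$, and first let $|P|\le r$. Any $h\in I_P$ extends to
$I_{P\cup c_{j+1}}$, and from there to $\Sigma_j$. The extension lies in
$\Sigma_{j+1}$. In particular $\Sigma_{j+1}$ is a non-empty coset $\sigma K$.
The group $K$ is $r$-determined, its orbits are the classes, and
$I_c\subseteq\sigma K_c$ whenever $|c|\le r$.

Now let $|P|\le2r$ and $h\in I_P$. Lemma~\ref{lem:design} provides designs of
level $\ell$ for $h$. By (L1), every map that occurs in them is compatible, on
each union $A_c$ of at most $r$ classes, with a member of $I_c$. After
composition with $\sigma^{-1}$ these designs satisfy the hypothesis of
Proposition~\ref{prop:extend}. So $\sigma^{-1}h\in K_P$, which completes the
induction. Every member of the last set $\Sigma_j$ is an isomorphism.
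\end{proof}

\section{Structures with Large Classes}\label{sec:large}

Let $\mfA\IM kQ\mfB$ have at most $n$ elements, where $n$ is large, and let $k$
be at least a sufficiently large constant times $\sqrt n\log^4n$. We show that
a large class can always be split or shrunk by pinning polylogarithmically many
points. Put
\[ c=\lfloor\log n\rfloor,\qquad t=\lceil2r\log n\rceil+9, \]
and fix an integer $t^*=O(\log^2n)$ with $2^{t^*}>n^r\,t!$ and
$t^*>(c+3)rc+t$.

\subsection{Objects and Frames}
It is convenient to treat types as if they were orbits. An \emph{object} is a
class of a definable equivalence relation on a definable set of tuples. Its
members are its representatives. Two objects have the same type if they have
representatives of the same type. Tuples of objects are again objects. We say
that $b$ and $b'$ are \emph{conjugate over $a$} if $ab$ and $ab'$ have the same
type, and $\deg(b/a)$ denotes the number of conjugates of $b$ over $a$. A set
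of objects is \emph{$a$-invariant} if it is closed under conjugacy over $a$. A
\emph{block} over $a$ is a class of an $a$-invariant equivalence relation on
points; it is represented by one point in addition to $a$.

We never consider objects whose representatives have total length more than
$O(\sqrt n\log^4n)$. So (L1) applies, and it gives
\[ \deg(bb'/a)=\deg(b/a)\,\deg(b'/ab). \]

An $a$-invariant set $W$ of blocks is \emph{framed} if its members have
pairwise different types over $a$ and some tuple of $O(\sqrt n\log^4n)$ points.
This holds, for instance, if $W$ itself has that size. Ordering the types
gives an enumeration $o$ of $W$, and this enumeration is an object. Let
$\Gal(W/a)$ be the set of permutations $g$ of $W$ for which $g\circ o$ is
conjugate to $o$ over $a$.

A conjugacy from $o$ to $g\circ o$ can be extended to any further object. When
extended to members of $W$, it must act as $g$, and when extended to another
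enumeration $o'$, it must give $g\circ o'$. It follows that $\Gal(W/a)$ is a
group of order $\deg(o/a)$, that it does not depend on $o$, and that its orbits
on tuples are the types over $a$. It maps onto $\Gal(W'/a)$ for every invariant
subset $W'$. For each object $b$, the subgroup $\Gal(W/ab)$ has index at most
$\deg(b/a)$, and it is the stabiliser of $b$ if $b$ is a tuple from $W$.

A conjugacy class $X$ of blocks over $a$ is \emph{primitive} if it carries no
non-trivial $a$-invariant equivalence relation. It is \emph{$j$-transitive} if
all its injective $j$-tuples are conjugate over $a$.

\begin{lem}\label{lem:frame}
Let $X$ be primitive, and let $m=|X|$. Then $X$ is framed, or else $m>4t^*$ and
$X$ is $t^*$-transitive. In the second case, if $Z\subseteq X$ is
$ab$-invariant and $|Z|\le m/2$, then $\deg(b/a)\geq2^{\min\{|Z|,t^*\}}$.
\end{lem}
\begin{proof}
We may assume $m>4t^*$. If $X$ is not $2$-transitive, the types of pairs form a
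primitive coherent configuration of rank at least three, and (G3) gives a
frame.

Suppose that $X$ is $j$-transitive but not $(j+1)$-transitive, where
$2\le j<t^*$. Over $j-1$ members of $X$, the remaining members are conjugate,
but their injective pairs are not. So some type of pairs is a digraph on them
with constant in- and out-degree $d$, where $1\le d\le m/2$. We construct a set
$Z$ with $\sqrt m/4\le|Z|\le m/2$ that is invariant over $a$ and
$O(t^*\log m)$ points. If $d\geq\sqrt m$, take an out-neighbourhood.

Otherwise start with a singleton $Z$. While $|Z|<\sqrt m/4$, consider a random
conjugate of the digraph over $a$. By $2$-transitivity, the expected number of
its edges that start in $Z$ is at least $3d|Z|/4$, and the expected number
inside $Z$ is at most $d|Z|/4$. So for some conjugate, $Z$ has at least $|Z|/2$
out-neighbours outside $Z$. Adding them multiplies $|Z|$ by a factor between
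$3/2$ and $1+\sqrt m$. After $O(\log m)$ steps $Z$ is as required.

A random conjugate of $Z$ separates two given members of $X$ with probability
at least $1/(4\sqrt m)$. Hence $O(\sqrt m\log m)$ conjugates separate all
pairs. This gives a frame of length $O(t^*\sqrt m\log^2m)$.

For the last assertion let $j=\min\{|Z|,t^*\}$. Every $j$-subset of $X$ lies in
a conjugate of $Z$, and each conjugate contains at most a fraction $2^{-j}$ of
the $j$-subsets.
\end{proof}

\subsection{Local Automorphisms}
Let $T$ be an $a$-invariant set of $t$ blocks such that $\Gal(T/a)$ is a giant.
Call an object $b$ \emph{free} if $\Gal(T/ab)$ is a giant. Let $o_T$ be an
enumeration of $T$. A subgroup of a giant on $T$ that is not itself a giant has
index at least $t$. So, if $b$ is free and $bb'$ is not, the degree formula
gives
\begin{equation}\label{eq:split}
 \deg(b'/ab\,o_T)\le\deg(b'/ab)/t .
\end{equation}
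The next lemma carries (G2) over from orbits to types.

\begin{lem}\label{lem:free}
Every tuple of at most $r$ free points is free.
\end{lem}
\begin{proof}
It suffices to show that $bz$ is free whenever $b$ is a free tuple of at most
$r$ points and $z$ is a free point. Take a maximal chain of $a$-invariant
partitions of the set of conjugates of $z$, and follow the blocks that contain
$z$. All these blocks are free. If $bz$ is not free, there are consecutive
blocks $\beta\supset\gamma$ such that $b\beta$ is free and $b\gamma$ is not.
Put $a'=a\beta$. The set $X$ of children of $\beta$ is primitive over $a'$.

Suppose that $X$ is framed, with enumeration $o$. The stabiliser in
$\Gal(X\cup T/a')$ of any member of $X$ induces a giant on $T$. By (G2),
$\Gal(T/a'o)$ is a giant. Its subgroup $\Gal(T/a'ob)$ has index at most
$n^r<t!/2$, so it is non-trivial. This subgroup is also normal in the giant
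$\Gal(T/a'b)$, being the image of the kernel of $\Gal(X\cup T/a'b)$ on $X$.
Hence it is a giant. So $b\gamma$ is free, a contradiction.

Otherwise we are in the second case of Lemma~\ref{lem:frame}. Let $X_0$ be the
set of conjugates of $\gamma$ over $a'b$. By \eqref{eq:split},
$|X_0|\geq t>r\log n$. As $\deg(b/a')\le n^r$, the lemma forces $|X_0|>|X|/2$.
Again by \eqref{eq:split}, $X_0$ splits over $a'b\,o_T$ into parts of size at
most $|X|/t$. Some union $Z$ of these parts satisfies $|X|/4\le|Z|\le|X|/2$.
The lemma now gives $\deg(b\,o_T/a')\geq2^{t^*}>n^rt!$, which is impossible.
\end{proof}

Now let $\Gamma$ be a $(t+1)$-transitive set of more than $4t^*$ blocks over an
object $a_0$. For a $t$-subset $T\subseteq\Gamma$, we apply the notions above
with $a$ the object formed by $a_0$ and the unordered set $T$. Let $W(T)$ be
the set of points that are not free. Its size does not depend on $T$.

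\begin{lem}\label{lem:local}
Suppose that $|W(T)|\le\sqrt n$. Then every point $z$ has a \emph{support}
$\Delta(z)\subseteq\Gamma$ of size at most $c$, with the following properties.
\begin{enumerate}
\item The set $\Delta(z)$ is the complement of the union of all $T$ for which
$z$ is free. It contains every $a_0z$-invariant subset of $\Gamma$ of size at
most $c$.
\item Let $J\subseteq\Gamma$ with $|J|\le t^*$, and let $\pi\in\Alt(\Gamma)$
fix $J$ pointwise. Then $\mfA$ has an automorphism $\theta$ that fixes every
point with support in $J$ and satisfies $\Delta(\theta z)=\pi\Delta(z)$ for all
$z$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $T$ and write $W=W(T)$. This set is framed, and it contains all points of
the blocks in $T$. So $G=\Gal(W/a)$ acts on $T$, and it induces a giant there.
Let $b$ range over the tuples of at most $r$ points outside $W$ and over the
blocks in $\Gamma\setminus T$. Each such $b$ is free, by Lemma~\ref{lem:free}
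or by $(t+1)$-transitivity. Hence the subgroups $\Gal(W/ab)$ induce giants on
$T$, and they have index at most $n^r$ in $G$. Apply (G2) to the action of $G$
on $W$ and on the coset spaces of these subgroups. It shows that their
intersection induces a giant on $T$.

Extend an element of this intersection by the identity outside $W$. The result
preserves the types over $a$ of all $r$-tuples. It is therefore an automorphism
of $\mfA$ that fixes $a_0$, and it fixes every block in $\Gamma\setminus T$. We
have shown that every even permutation of $T$ lifts to an automorphism that
fixes $a_0$, the other blocks, and all points that are free for $T$.

The automorphisms that fix $a_0$ thus induce a giant on $\Gamma$. The
stabiliser of $z$ among them has index at most $n$. By (G4), the even
permutations that it induces stabilise a set $\Delta(z)$ of size at most $c$
and include $\Alt(\Gamma\setminus\Delta(z))$. This set is unique, and it
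contains every invariant set of size at most $c$. If $T$ is disjoint from
$\Delta(z)$, then $z$ is free for $T$. Conversely, if $z$ is free for $T$, then
the lifts show that $\Alt(T)$ stabilises $\Delta(z)$. Since $t>c$, the two sets
are then disjoint. This proves (1).

For (2), write $\pi$ as a product of $3$-cycles outside $J$, and lift each of
them using a set $T$ that is disjoint from $J$.
\end{proof}

\subsection{Shrinking}
The hypothesis of Lemma~\ref{lem:local} and the description of supports in its
part (1) depend only on types. So they also hold in $\mfB$, over any object of
the same type as $a_0$. Identify the two sets of blocks by an arbitrary
bijection. For $J\subseteq\Gamma$ let $\mfA_J$ and $\mfB_J$ be the
substructures on the points with support in $J$. Let $I(J)$ be the set of
support-preserving isomorphisms $\mfA_J\to\mfB_J$.

\begin{lem}\label{lem:shrink}
If $I(\Pi)\ne\emptyset$ for a set $\Pi$ of size $(c+1)rc$, then
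$\mfA\cong\mfB$.
\end{lem}
\begin{proof}
Split $\Pi$ into sets $\Pi_0,\dots,\Pi_c$ of size $rc$, and put
$\Pi^j=\Pi_{j+1}\cup\dots\cup\Pi_c$. Let
\[ Y_j=\{z\in A:|\Delta(z)\setminus\Pi^i|\le i\text{ for all }j\le i\le c\}. \]
Then $Y_0\subseteq A_{\Pi^0}$ and $Y_c=A$. Call a map $f\colon Y_j\to B$
\emph{good} if, for every $J\subseteq\Gamma\setminus\Pi^j$ with $|J|\le rc$,
some member of $I(J\cup\Pi^j)$ agrees with $f$ on their common domain. The
supports of an $r$-tuple have a union of size at most $rc$. So a good map on
$Y_c$ preserves equality and all relations in both directions, and it is an
isomorphism because $|A|=|B|$. We construct good maps by induction on $j$.

For $j=0$, restrict a member $f_0$ of $I(\Pi)$. Given $J$, choose an even
permutation that fixes $\Pi^0$ pointwise and maps $J$ into $\Pi_0$. Let
$\theta_A$ and $\theta_B$ be its lifts according to Lemma~\ref{lem:local}(2).
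Then $\theta_B^{-1}f_0\theta_A$ gives the required member of $I(J\cup\Pi^0)$.

Let $f$ be good on $Y_{j-1}$. The set $Y_j\setminus Y_{j-1}$ is partitioned
into the sets
\[ Z_E=\{z\in Y_j:\Delta(z)\setminus\Pi^j=E\},\qquad
   E\subseteq\Gamma\setminus\Pi^{j-1},\quad|E|=j . \]
For each $E$ choose $f_E\in I(E\cup\Pi^{j-1})$ that agrees with $f$, and extend
$f$ by $f_E$ on $Z_E$. To see that the extension is good, let $J$ be given.
Choose $g\in I(J\cup\Pi^{j-1})$ that agrees with $f$ on $Y_{j-1}$. For each of
the sets $E$ with $E\subseteq J$, the map $\alpha_E=g^{-1}f_E$ is a
support-preserving automorphism of $\mfA_{E\cup\Pi^{j-1}}$. It fixes all points
of $Y_{j-1}$ in its domain, and hence all points of $Y_j\setminus Z_E$ in its
domain.

Choose an even permutation that fixes $E\cup\Pi^j$ pointwise and maps
$J\setminus E$ into $\Pi_j$. Its lift $\theta$ preserves $Y_j$, fixes $Z_E$
pointwise, and maps $\mfA_{J\cup\Pi^j}$ into $\mfA_{E\cup\Pi^{j-1}}$. So
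$\alpha'_E=\theta^{-1}\alpha_E\theta$ is a support-preserving automorphism of
$\mfA_{J\cup\Pi^j}$. It agrees with $\alpha_E$ on $Z_E$ and fixes all other
points of $Y_j$ in its domain. Therefore $g\circ\prod_E\alpha'_E$ is a member
of $I(J\cup\Pi^j)$ that agrees with the extension of $f$.
\end{proof}

\subsection{The Reduction}
Define the \emph{potential} of $\mfA$ as $\sum_{z\in A}\log(2|X_z|)$, where
$X_z$ is the class of $z$. It lies between $0$ and $n\log(2n)$.

\begin{prop}\label{prop:round}
Let $1\le s\le\sqrt n$, and suppose that some class $X$ has more than $s$
elements. Then there are structures $\mfA'\IM{k'}Q\mfB'$ of arity at most $r$,
where $k'=k-O(\log^3n)$, such that $\mfA'\cong\mfB'$ implies $\mfA\cong\mfB$.
Moreover, $|A'|\le|A|$, and the potential of $\mfA'$ is smaller than that of
$\mfA$ by at least $s/2$.
\end{prop}
\begin{proof}
Whenever we pin a tuple, we pin a tuple of the same type in $\mfB$, and we name
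the types of elements over it by unary relations. By (L2), this costs as many
variables as the tuple has entries.

Let $\bar X$ be the set of blocks of a maximal proper invariant equivalence
relation on $X$. It is primitive. Suppose first that it is framed. Then
$\Gal(\bar X)$ is a primitive group. Unless this is a Cameron group with
$m>8t^*$, it has a base of size $O(\log^3n)$, by (G1). We pin one point from
each block in the base. Afterwards the class of every point of $X$ lies inside
one block, so the potential drops by at least $|X|$.

In the remaining cases we find an object $a_0$, a $(t+1)$-transitive set
$\Gamma$ of more than $4t^*$ blocks over $a_0$, and for each $z\in X$ an
$a_0z$-invariant set $J(z)\subseteq\Gamma$ of size at most $c$, such that
\begin{equation}\label{eq:half}
 \text{if }|\Pi|\le t^*,\text{ then }J(z)\not\subseteq\Pi
 \text{ for at least half of the points }z\in X .
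\end{equation}
If $\bar X$ is not framed, then by Lemma~\ref{lem:frame} we can take $a_0$
empty, $\Gamma=\bar X$, and $J(z)$ the singleton of the block of $z$.

In the Cameron case, with parameters $(m,l,d)$, we have $l\le c$. Let $a_0$
consist of two blocks $(J_1,J_2,\dots,J_d)$ and $(J_1',J_2,\dots,J_d)$ with
$|J_1\cap J_1'|=l-1$. Let $\Gamma$ consist of the blocks
\[ \gamma_i=((J_1\cap J_1')\cup\{i\},J_2,\dots,J_d),\qquad
   i\in[m]\setminus(J_1\cup J_1'). \]
The stabiliser of $a_0$ preserves the first coordinate and induces a giant on
$\Gamma$. Let $J(z)$ be the set of those $\gamma_i$ for which $i$ lies in the
first coordinate of the block of $z$. The fraction of points with
$J(z)\subseteq\Pi$ is at most $(t^*+l+1)/m\le1/2$. So \eqref{eq:half} holds.

Choose a $t$-subset $T\subseteq\Gamma$. If $|W(T)|\geq s$, pin representatives
of $a_0$ and of the blocks in $T$. By \eqref{eq:split}, the class of every
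point in $W(T)$ shrinks by a factor of at least $t$, and we are done.

Otherwise Lemma~\ref{lem:local} applies. Choose $\Pi\subseteq\Gamma$ of size
$(c+1)rc$, and pin representatives of $a_0$ and of the blocks in $\Pi$. Identify
$\Gamma$ with its counterpart in $\mfB$ so that corresponding pinned blocks are
matched. Let $\mfA'$ and $\mfB'$ be $\mfA_\Pi$ and $\mfB_\Pi$, with additional
unary relations $\{z:\gamma\in\Delta(z)\}$ for $\gamma\in\Pi$. These structures
are definable from the pins, by Lemma~\ref{lem:local}(1). An isomorphism
between them preserves supports, so it yields $\mfA\cong\mfB$ by
Lemma~\ref{lem:shrink}. Since $J(z)\subseteq\Delta(z)$, condition
\eqref{eq:half} shows that at least half of $X$ has been removed. Each removed
point lowers the potential by at least $1$.
\end{proof}

\section{Main results}

We can now put the two halves together. Recall that $p_Q$ is the least prime
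outside $Q$, and that $n/p_Q=0$ if there is none.

\begin{thm}\label{thm:main}
For every $r\geq3$ there are constants $c_1,c_2>0$ such that, for every
non-empty set $Q$ of primes and every $n\geq2$,
\[ c_1\Bigl(\frac n{p_Q}+\frac{\sqrt n}{\log n}\Bigr)\ \le\ D_r(Q,n)\ \le\
   c_2\Bigl(\frac n{p_Q}+\sqrt n\Bigr)\log^4n . \]
The upper bound also holds for $r=2$.
\end{thm}
\begin{proof}
The two terms of the lower bound come from the two parts of
Theorem~\ref{thm:lower}.

For the upper bound we may assume that $n$ is large. Let
$s=\min\{p_Q-1,\lfloor\sqrt n\rfloor\}$, let $k$ be a large constant times
$(n/s)\log^4n$, and suppose that $\mfA\IM kQ\mfB$. Apply
Proposition~\ref{prop:round} as long as some class has more than $s$ elements.
By the bound on the potential, this happens $O((n/s)\log n)$ times, and each
application costs $O(\log^3n)$ variables. So at least $k/2$ variables remain
throughout. As $n/s\geq\sqrt n$, these are enough for
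Section~\ref{sec:large} and for Theorem~\ref{thm:small}.

The final pair has classes of size at most $s$, and $Q$ contains all primes up
to $s$. If $s\geq2$, the pair is isomorphic by Theorem~\ref{thm:small}. If
$s=1$, the unique bijection that preserves classes is an isomorphism. Hence
$\mfA\cong\mfB$.
\end{proof}

In particular, the theorem answers the question from~\cite{DGL}, and it shows
that the hypothesis $Q\ne\Primes$ cannot be dropped from the linear bound
of~\cite{DGP}.

\begin{cor}
Let $r\geq3$ and fix a non-empty set $Q$ of primes. If $Q\neq\Primes$, then
$D_r(Q,n)=\Theta(n)$. If $Q=\Primes$, then $D_r(Q,n)=n^{1/2+o(1)}$.
\end{cor}

Theorem~\ref{thm:small} and Theorem~\ref{thm:lower}(2) also determine the
dependence on the colour class size. The examples of Section~\ref{sec:cfi} are
coloured by the edges of the base graph.

\begin{cor}
Let $r\geq3$. The least $k$ for which $\IM k\Primes$ coincides with isomorphism
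on all structures of arity at most $r$ with colour classes of size at most $s$
is $\Omega(s)$ and $O(s\log^3s)$.
\end{cor}

For binary structures, that is, for coloured directed graphs, we obtain the
following bounds.

\begin{cor}
We have $D_2(\Primes,n)=\Omega(n^{1/3}/\log^{2/3}n)$ and
$D_2(\Primes,n)=O(\sqrt n\log^4n)$.
\end{cor}
\begin{proof}
The upper bound is part of Theorem~\ref{thm:main}. For the lower bound, take
the structures of Theorem~\ref{thm:lower}(2) for $3k$ variables. Replace each
triple of the ternary relation by a new element, linked to its entries by three
binary relations. The new structures are not isomorphic, and they have
$O(Nq^2)=O(k^3\log^2k)$ elements. They arise by a quantifier-free
interpretation of dimension three, which translates $\LA^k(\Primes)$ into
$\LA^{3k}(\Primes)$. So they are $\IM k\Primes$-equivalent.
\end{proof}

The exponent for graphs remains open. The loss in the lower bound comes from
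representing addition in $\Z_q$ by $q^2$ vertices. To match it, one would have
to improve Theorem~\ref{thm:small} from about $s$ to about $\sqrt s$ for binary
structures, and adapt Section~\ref{sec:large} to fewer than $\sqrt n$
variables.

\end{document}
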